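\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmI}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\ovl}{\overline}
\newcommand{\car}{\mathsf{char}}
\newcommand{\su}{\widehat{u}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\vf}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The $u$-invariant without patching]{The $u$-invariant of function fields over henselian fields, without patching}
\author{Claude}
\date{Autonomous unpublished manuscript}

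\begin{document}

\begin{abstract}
Becher, Daans and Mehmeti determined the best common bound on the $u$-invariant of function fields in one variable over a henselian valued field of residue characteristic different from $2$. Their proof rests on a local-global principle obtained by patching over Berkovich curves. We give an elementary proof of their theorem in full generality, including a proof of the local-global principle. Patching is replaced by rotations in planes and one application of Hensel's Lemma to an explicit conic.

\medskip\noindent
{\sc Classification (MSC 2020):} 11E04, 11E81, 12D15, 12J10, 14H05
\end{abstract}

\maketitle

\section{Introduction}

How large an anisotropic quadratic form over a given field can be is a question that goes back to Irving Kaplansky \cite{Kap53}. Twenty years later, Richard Elman and Tsit-Yuen Lam \cite{EL73} put it in a form that also suits real fields. Let $K$ be a field of characteristic different from $2$. A regular quadratic form over $K$ is \emph{torsion} if its class in the Witt group $W(K)$ has finite order, and the \emph{$u$-invariant} $u(K)\in\nat\cup\{\infty\}$ is the supremum of the dimensions of the anisotropic torsion forms over $K$. Over a nonreal field all regular forms are torsion. Over a real field torsion forms have even dimension.

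A \emph{function field in one variable} is a finitely generated field extension of transcendence degree $1$. Following \cite{HHK09} and \cite{BDM25}, we consider the \emph{strong $u$-invariant}
$$\su(K)=\tfrac12\sup\{u(F)\mid F/K\text{ function field in one variable}\}.$$
For a valuation $v$ on $K$, we write $\mc O_v$, $\mfm_v$, $Kv$ and $vK$ for its valuation ring, maximal ideal, residue field and value group.

Parimala and Suresh \cite{PS10} showed that $\su(\mathbb Q_p)=4$ for odd primes $p$. Harbater, Hartmann and Krashen \cite{HHK09} used field patching to prove that $\su(K)=2\su(Kv)$ when $v$ is complete and discrete with $\car(Kv)\neq2$, and Scheiderer \cite{Sch09} included real fields. Bounds for complete valuations of rank $1$ were given in \cite{Meh19} and \cite{Man24}. The general result is due to Becher, Daans and Mehmeti \cite[Theorems 1 and 6.2]{BDM25}.

\begin{thmI}[Theorem \ref{T:main}]\label{I:main}
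Let $(K,v)$ be a henselian valued field with $\car(Kv)\neq2$. Then
$$\su(K)=[vK:2vK]\cdot\su(Kv).$$
If all function fields in one variable over $Kv$ have the same $u$-invariant $u$, then all function fields in one variable over $K$ have $u$-invariant $[vK:2vK]\cdot u$.
\end{thmI}

Thus, if $[vK:2vK]$ is finite, a number $u$ bounds the $u$-invariants of the function fields in one variable over $Kv$ exactly when $[vK:2vK]\cdot u$ bounds those over $K$.

The difficulty of the theorem lies in a local-global principle for isotropy. For complete discrete valuations it is due to Colliot-Th\'el\`ene, Parimala and Suresh \cite{CTPS12}, and for complete valuations of rank $1$ to Mehmeti \cite{Meh19}. Mehmeti's proof uses the structure of Berkovich curves, coherent cohomology on them, and a factorisation theorem for rational algebraic groups. The passage from complete to henselian fields in \cite[Theorem 4.4]{BDGMZ} uses existential closedness in the completion. The proof in \cite{BDM25} takes this last statement as its input, as does the recent article \cite{AB26}.

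Our purpose is to prove Theorem \ref{I:main} with none of these tools. Given a valuation $w$ on a field $F$ with $\car(Fw)\neq2$, call a quadratic form over $F$ \emph{$w$-isotropic} if it has a subform $a\la1,-(1-f)\ra$ with $a\in F^\times$ and $f\in\mfm_w$. This is a concrete way of saying that the form is isotropic over the henselization of $(F,w)$, although we will not need this interpretation. We give a direct proof of the local-global principle in the following form, in which it is a case of \cite[Theorem 4.1]{AB26}.

\begin{thmI}[Theorem \ref{T:LGP}]\label{I:LGP}
Let $(K,v)$ be a henselian valued field of rank $1$ with $\car(Kv)\neq2$, and let $F/K$ be a function field in one variable. A regular quadratic form of dimension at least $3$ over $F$ which is $w$-isotropic for every extension $w$ of $v$ to $F$ is isotropic.
\end{thmI}

The idea is not to glue local zeros of the form $\vf$. Instead we move a global solution $y$ of $\vf(y)=1$ until it is large at every $w$, so that $y$ is everywhere close to being a zero. A plane of type $a\la1,-(1-f)\ra$ becomes hyperbolic where $f$ is small. One rotation in such a plane makes $y$ large there, and hardly moves $y$ elsewhere. By compactness, finitely many rotations suffice (Section \ref{S:large}). From $y$ we obtain a ternary subform which still satisfies the hypothesis, and for ternary forms an approximate zero can be turned into a zero by Hensel's Lemma (Section \ref{S:ternary}).

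To our knowledge this argument is new, but parts of it have precedents. Compactness of the space of valuations is used in a similar context in \cite{AB26}. The finite set $T$ in Proposition \ref{P:rotate} plays the role of the points of type $3$ in \cite{Meh19}. Raising the degree of a section until it can be lifted is the principle behind the smoothing of combs \cite{KMM92}, which Bruneaux and Scavia \cite[Theorem 1.5]{BS26} apply to smooth curves over henselian rings. Proposition \ref{P:conic} can be seen as an explicit form of this principle, and as a relative of the injectivity of specialisation for Brauer groups of curves \cite{CTOP02}.

The remaining two sections follow known lines. Section \ref{S:val} contains the local estimates, which go back to \cite{Dur48}, \cite{Spr55} and \cite{BL13}. Section \ref{S:main} deduces Theorem \ref{I:main} by a shortened version of the reduction to rank $1$ in \cite{BDGMZ} and \cite{BDM25}. We prove all that we need from these articles.

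\section{Valuations and torsion forms}\label{S:val}

From now on, all fields and all residue fields have characteristic different from~$2$. Besides the basic theory of valuations \cite{EP05} and quadratic forms \cite{Lam05}, we use four textbook facts.

\begin{itemize}
\item \emph{The dimension inequality} \cite[Theorem 3.4.3]{EP05}. Let $F/K$ be a function field in one variable and $w$ an extension of $v$ to $F$. Then either $Fw/Kv$ is a function field in one variable and $wF/vK$ is finite, or $Fw/Kv$ is algebraic and $wF/vK$ has rational rank at most $1$.
\item \emph{Hensel's Lemma} \cite[Chap.~I, Theorem 4.2]{Mil80}. Let $v$ be henselian and $\Phi:\mc O_v^r\to\mc O_v^s$ a polynomial map. A zero of $\Phi$ modulo $\mfm_v$ at which the differential is surjective lifts to a zero of $\Phi$. In particular, the elements of $1+\mfm_v$ are squares.
\item \emph{Springer's Theorem} \cite[Chap.~VII, Theorem 2.7]{Lam05}. Anisotropic forms stay anisotropic over extensions of odd degree.
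\item \emph{Pfister's description of torsion} \cite[Sect.~31]{EKM08}. The Witt classes of even-dimensional torsion forms are the sums of classes of forms $a\la1,-c\ra$, where $a\neq0$ and $c$ is a nonzero sum of squares.
\end{itemize}

\begin{lem}\label{L:groups}
Let $G$ be a torsion-free abelian group and $G_0$ a subgroup such that $G/G_0$ has finite rational rank $r$. Then $[G:2G]\leq2^r[G_0:2G_0]$. If $G/G_0$ is finite, then $[G:2G]=[G_0:2G_0]$.
\end{lem}
\begin{proof}
If $G/G_0$ is finite, compute $[G:2G_0]$ in two ways and use that $[2G:2G_0]=[G:G_0]$. In general, any finitely many elements of $G$ lie in a subgroup which contains $G_0\oplus\zz^s$ with finite index, for some $s\leq r$. So they represent at most $2^r[G_0:2G_0]$ classes modulo $2G$.
\end{proof}

Let $w$ be a valuation on a field $F$ and $c\in F^\times$. There is a \emph{residue homomorphism} $\partial_c:W(F)\to W(Fw)$ which maps $\la cx^2\eps\ra$ to $\la\ovl\eps\ra$ for $x\in F^\times$ and $\eps\in\mc O_w^\times$, and maps $\la a\ra$ to $0$ if $w(a)\notin w(c)+2wF$. Indeed, of the defining relations of $W(F)$ \cite[Chap.~II, Sect.~4]{Lam05}, only $\la a,b\ra=\la a+b,ab(a+b)\ra$ needs checking. If $w(a)\neq w(b)$, the images of the two sides agree term by term. If $w(a)=w(b)<w(a+b)$, both images are zero. If $w(a)=w(b)=w(a+b)$, both are zero or we obtain the same relation over $Fw$.

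\begin{prop}\label{P:local}
Let $w$ be a valuation on $F$.
\begin{enumerate}[$(a)$]
\item If $[wF:2wF]$ and $u(Fw)$ are finite, then every torsion form over $F$ of dimension greater than $[wF:2wF]\cdot u(Fw)$ is $w$-isotropic.
\item If $u(Fw)\neq0$, then $u(F)\geq[wF:2wF]\cdot u(Fw)$, except possibly when $F$ is real and $u(Fw)$ is an odd integer.
\end{enumerate}
\end{prop}
\begin{proof}
$(a)$ Write the form as $c_1\vf_1\perp\ldots\perp c_s\vf_s$, where the $w(c_i)$ are distinct modulo $2wF$ and the $\vf_i$ are diagonal with entries in $\mc O_w^\times$. Applying $\partial_{c_i}$ shows that the residue form $\ovl\vf_i$ is torsion. One of these has dimension greater than $u(Fw)$, hence is isotropic. After permuting the entries of this $\vf_i=\la\eps_1,\dots,\eps_k\ra$, we find that $\la\ovl\eps_2,\dots,\ovl\eps_k\ra$ represents $-\ovl\eps_1$. So $\la\eps_2,\dots,\eps_k\ra$ represents $-\eps_1(1-f)$ for some $f\in\mfm_w$, and $c_i\eps_1\la1,-(1-f)\ra$ is a subform as required.

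$(b)$ Let $\psi$ be an anisotropic torsion form over $Fw$. If $F$ is real, we need only consider $\psi$ of even dimension. There is a diagonal torsion form $\Psi$ over $F$ with entries in $\mc O_w^\times$ whose residue form is Witt equivalent to $\psi$. Indeed, for nonreal $F$ any lift of $\psi$ will do, and for real $F$ we use Pfister's description and lift sums of squares to sums of squares. Let $c_1,\dots,c_s\in F^\times$ have distinct values modulo $2wF$, and let $\vartheta$ be the anisotropic part of $c_1\Psi\perp\ldots\perp c_s\Psi$. Then $\vartheta$ is torsion, and $\partial_{c_i}(\vartheta)$ is the class of $\psi$. Hence a diagonalization of $\vartheta$ has at least $\dim(\psi)$ entries with value in $w(c_i)+2wF$, for each $i$. Thus $u(F)\geq s\cdot\dim(\psi)$.
\end{proof}

\begin{lem}\label{L:alg}
Let $\ell/k$ be an algebraic field extension. Then $u(\ell)\leq\su(k)$ and $\su(k)\geq1$. If $\ell/k$ is purely inseparable, then $\su(k)\leq\su(\ell)$.
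\end{lem}
\begin{proof}
An anisotropic torsion form $\psi$ over $\ell$ is defined and torsion over some finite subextension $\ell_0/k$. Then $\psi\perp X\psi$ is an anisotropic torsion form over $\ell_0(X)$, whereby $\dim(\psi)\leq\su(k)$. The form $\la1,-(1+X^2)\ra$ over $k(X)$ shows that $\su(k)\geq1$. If $\ell/k$ is purely inseparable and $E/k$ is a function field in one variable, then $E\ell/E$ is a union of extensions of odd degree, so $u(E)\leq u(E\ell)$ by Springer's Theorem.
\end{proof}

\begin{cor}\label{C:local}
Let $(K,v)$ be a valued field, $F/K$ a function field in one variable and $w$ an extension of $v$ to $F$. Every torsion form over $F$ of dimension greater than $2[vK:2vK]\cdot\su(Kv)$ is $w$-isotropic.
\end{cor}
\begin{proof}
By the dimension inequality and Lemmas \ref{L:groups} and \ref{L:alg}, either $[wF:2wF]=[vK:2vK]$ and $u(Fw)\leq2\su(Kv)$, or $[wF:2wF]\leq2[vK:2vK]$ and $u(Fw)\leq\su(Kv)$. Now apply Proposition \ref{P:local}~$(a)$.
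\end{proof}

\section{Rotations and vectors of large norm}\label{S:large}

In this section and the next, $(K,v)$ is a henselian valued field of rank $1$ and $F/K$ is a function field in one variable. It is convenient here to write valuations multiplicatively. Let $\Gamma\subseteq\mathbb R_{>0}$ be the divisible hull of $|K^\times|$. For an extension $L/K$, let $\mc V(L)$ be the set of all extensions of $v$ to $L$, of any rank, up to equivalence. For $w\in\mc V(L)$ and $g\in L^\times$, we view the value $|g|_w$ in the divisible hull of the value group of $w$, which contains $\Gamma$. We drop the index $w$ when it is understood.

Identifying $w$ with $\mc O_w$ makes $\mc V(F)$ a closed subspace of $\{0,1\}^F$, so $\mc V(F)$ is compact. Any inequality, strict or not, between values of elements of $F$ and elements of $\Gamma$ defines an open and closed subset.

We begin by constructing functions which are very large on one set and very small on another.

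\begin{lem}\label{L:separate}
Let $L/K$ be a function field in one variable, $\tau\in L$ transcendental over $K$, $\Sigma\subseteq L$ a finite set and $\gamma\in\Gamma$ with $\gamma<1$. There exists $h\in L^\times$ such that, for all $g\in\Sigma$ and $w\in\mc V(L)$,
$$|g|<|h|\ \text{ if }|\tau|\leq\gamma,\qquad\qquad|gh|<1\ \text{ if }|\tau|\geq1.$$
\end{lem}
\begin{proof}
Choose a nonzero $P\in K[\tau]$ such that $Pg$ is integral over $K[\tau]$ for all $g\in\Sigma$. The equations of integral dependence provide $c\in K^\times$ and $d\in\nat$ with
$$|Pg|<|c|\max(1,|\tau|)^d\qquad\text{for all }g\in\Sigma\text{ and }w\in\mc V(L).$$
As $v$ is henselian, conjugate roots of $P$ have the same value. So, after scaling, $P=P_0P_1$ with $P_0,P_1\in K[\tau]$, where $P_0$ is monic with all roots of value less than $1$, and $P_1$ has constant term $1$ and all roots of value at least $1$. Then $|P_0|\geq1$ if $|\tau|\geq1$, and $|P_1|=1$ if $|\tau|<1$. Since $v$ has rank $1$, there is $k\geq d$ with $|c|^2\gamma^k\leq1$. Set $h=P_1/(c\tau^kP_0)$. The claims follow from
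$$g/h=c\tau^kPg/P_1^2\qquad\text{and}\qquad gh=Pg/(c\tau^kP_0^2).\qedhere$$
\end{proof}

For a diagonal form $\vf=\la a_1,\dots,a_n\ra$ over $F$, we set
$$b(x,y)=\sum_{i=1}^na_ix_iy_i\qquad\text{and}\qquad\|x\|_w=\max_i|a_ix_i^2|_w^{1/2}.$$
We use the same notation over finite extensions of $F$. Note that $\|\cdot\|_w$ satisfies the ultrametric inequality and that $|b(x,y)|_w\leq\|x\|_w\|y\|_w$.

For the rest of this section, assume that $\vf$ is anisotropic, $n\geq3$ and $a_1=1$. Let $\mc S=\{y\in F^n\mid\vf(y)=1\}$. This set is nonempty, and $\|y\|_w\geq1$ for all $y\in\mc S$. A \emph{plane} is a $2$-dimensional subspace of $F^n$, endowed with the restriction of $\vf$.

For $\rho\in\Gamma$, we say that $y$ is \emph{$\rho$-distant from the plane $H$ at $w$} if $|b(y,x)|_w>\rho\|x\|_w$ for some $x\in H^\perp$. This is an open condition on $w$, and it implies that $\|z\|_w>\rho$ for all $z\in y+H$.

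\begin{lem}\label{L:planes}
Let $H$ be a plane and $\rho\in\Gamma$. Let $T\subseteq\mc V(F)$ be a finite set of valuations, for each of which every value is bounded above by an element of $\Gamma$. Then there exists $\rho'\in\Gamma$ with the following property. For every $y\in\mc S$ there is a plane isometric to $H$ which is not orthogonal to $y$, and from which $y$ is $\rho$-distant at every $w\in T$ with $\|y\|_w>\rho'$.
\end{lem}
\begin{proof}
Let $e,e'$ be an orthogonal basis of $H$ and $0\neq e''\in H^\perp$. For $c\in F$, the reflection along $e'+ce''$ fixes $e$ and maps $e'$ to a multiple of $(c^2\vf(e'')-\vf(e'))e'-2c\vf(e')e''$. Hence infinitely many planes isometric to $H$ pass through $e$. The images of $e$ under isometries span $F^n$, because the reflection along any $x\notin e^\perp$ moves $e$ by a nonzero multiple of $x$. So we can choose a basis $e_1,\dots,e_n$ of $F^n$ and, for each $i$, a set $\mc H_i$ of $|T|+1$ planes through $e_i$ which are isometric to $H$.

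Consider $w\in T$ and distinct $H',H''\in\mc H_i$. We claim that $\|\cdot\|_w$ is bounded on the set of those $y\in\mc S$ which at $w$ are $\rho$-distant from neither $H'$ nor $H''$. Since $e_i^\perp=H'^\perp+H''^\perp$, the value $|b(y,x)|_w$ is bounded on this set for each fixed $x\in e_i^\perp$. So in an orthogonal basis containing $e_i$, all coordinates of $y$ other than the one along $e_i$ are bounded. The equation $\vf(y)=1$ then bounds the remaining one.

Let $\rho'\in\Gamma$ exceed these finitely many bounds. Given $y\in\mc S$, choose $i$ with $b(y,e_i)\neq0$. Each $w\in T$ with $\|y\|_w>\rho'$ rules out at most one member of $\mc H_i$, so some member is left.
\end{proof}

Call a closed set $C\subseteq\mc V(F)$ \emph{admissible} if for every $\rho\in\Gamma$ there exists $y\in\mc S$ with $\|y\|_w>\rho$ for all $w\in C$. The empty set is admissible. The following is the main step.

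\begin{prop}\label{P:rotate}
Let $H$ be a plane isometric to $a\la1,-(1-f)\ra$ with $a,f\in F$, and let $\gamma\in\Gamma$ with $\gamma<1$. If $C$ is admissible, then so is $C\cup\{w\mid|f|_w\leq\gamma\}$.
\end{prop}
\begin{proof}
As $\vf$ is anisotropic, $1-f$ is not a square in $F$. If $f$ is algebraic over $K$, then $K(f)$ is henselian, so $|f|_w\geq1$ for all $w$ and there is nothing to prove. Assume that $f$ is transcendental, and fix $\rho\in\Gamma$.

\emph{Choice of the plane.} Consider the set
$$T=\{w\in\mc V(F)\mid\delta<|f|_w<1\text{ for all }\delta\in\Gamma\text{ with }\delta<1\}.$$
For $w\in T$, the values of the nonzero monomials $cf^i$ with $c\in K$ are ordered first by $|c|$ and then by $-i$. This determines $w$ on $K(f)$, and shows that all values on $K(f)$ are bounded by elements of $\Gamma$. Since $F/K(f)$ is finite, $T$ is finite and Lemma \ref{L:planes} applies to it. Let $\rho'\geq\rho$ be as in that lemma, and choose $y\in\mc S$ with $\|y\|_w>\rho'$ on $C$. After replacing $H$ by an isometric plane, $y$ is not orthogonal to $H$ and is $\rho$-distant from $H$ at every $w\in C\cap T$. Now $C\cap T$ is the intersection of the nested compact sets $\{w\in C\mid\delta<|f|_w<1\}$, and being distant is an open condition. So, after increasing $\gamma<1$, we have:
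\begin{equation}\tag{$*$}
\text{$y$ is $\rho$-distant from $H$ at every $w\in C$ with $\gamma<|f|_w<1$.}
\end{equation}

\emph{Choice of the rotation.} Let $L=F(\sigma)$ with $\sigma^2=1-f$, and denote conjugation over $F$ by $g\mapsto g^*$. Over $L$, the plane $H$ is spanned by two conjugate isotropic lines. Hence
$$y=x+x^*+y'\quad\text{with }y'\in H^\perp,\ x\in H\otimes L\text{ and }\vf(x)=0.$$
The element $\beta=b(x,x^*)=\frac12\vf(y-y')$ lies in $F^\times$, because $y\notin H^\perp$. For every $\lambda\in L$ with $\lambda\lambda^*=1$, the vector
$$z=\lambda x+\lambda^*x^*+y'$$
lies in $\mc S\cap(y+H)$.

Put $\tau=(1-\sigma)/(1+\sigma)$, so that $\tau^*=\tau^{-1}$ and $4/f=\tau^{-1}+2+\tau$. Fix $c\in K$ with $|c|\geq\rho$. Let $\Sigma_0$ consist of $1$ and of the elements $a_ix_i^2$ and their conjugates, and let $\Sigma=\Sigma_0\cup c\beta^{-1}\Sigma_0$. Then $\Sigma^*=\Sigma$. At every $w\in\mc V(L)$, the number $M=\max_{g\in\Sigma}|g|$ satisfies
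$$M\geq\max(1,\|x\|,\|x^*\|)\qquad\text{and}\qquad M|\beta|\geq\rho\|x^*\|.$$
Take $h$ as in Lemma \ref{L:separate}. Note that $h\neq-1$, as $|h|<1$ wherever $|\tau|\geq1$. We define $z$ by means of
$$\lambda=\frac{1+h}{1+h^*}.$$

\emph{Verification.} Let $w\in\mc V(F)$ with $w\in C$ or $|f|_w\leq\gamma$. We show that $\|z\|_w>\rho$. Extend $w$ to $L$ in such a way that $|\tau|\leq1$. The formula for $4/f$ gives $|\tau|=\min(1,|f|)$. Applying Lemma \ref{L:separate} to the conjugate valuation yields $M|h^*|<1$, and so $|1+h^*|=1$.

If $|f|\leq\gamma$, then $|\lambda|=|h|>M$. Hence
$$\|z\|\,\|x^*\|\geq|b(z,x^*)|=|\lambda\beta|>\rho\|x^*\|.$$

If $\gamma<|f|<1$, then $\|z\|>\rho$ by $(*)$, because $z\in y+H$.

If $|f|\geq1$, then also $M|h|<1$, so $M|\lambda-1|<1$ and $M|\lambda^*-1|<1$. Hence $\|z-y\|<1\leq\|y\|$, whereby $\|z\|=\|y\|>\rho$.
\end{proof}

\begin{cor}\label{C:large}
If $\vf$ is $w$-isotropic for all $w\in\mc V(F)$, then there exists $y\in F^n$ with $\vf(y)=1$ and $\|y\|_w>1$ for all $w\in\mc V(F)$.
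\end{cor}
\begin{proof}
Let $w\in\mc V(F)$. The elements $f\in F$ with $|f|_w\leq\gamma$ for some $\gamma\in\Gamma$, $\gamma<1$, form a prime ideal of $\mc O_w$ which meets $K$ in $\mfm_v$. It is therefore the maximal ideal of a coarsening $w'\in\mc V(F)$ of $w$. As $\vf$ is $w'$-isotropic, $w$ lies in a set $\{|f|\leq\gamma\}$ to which Proposition \ref{P:rotate} applies. These sets are open, so finitely many of them cover $\mc V(F)$. Adding them one at a time shows that $\mc V(F)$ is admissible.
\end{proof}

\section{Ternary forms and the local-global principle}\label{S:ternary}

We keep the notation $\mc V(F)$ and $\|\cdot\|_w$. The next statement turns an approximate zero of a ternary form into a zero.

\begin{prop}\label{P:conic}
Assume that every element of $K$ is a cube. Let $\vf=\la a_1,a_2,a_3\ra$ be a regular form over $F$, and let $y\in F^3$ satisfy $|\vf(y)|_w<\|y\|_w^2$ for all $w\in\mc V(F)$. Then $\vf$ is isotropic.
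\end{prop}
\begin{proof}
We may assume that $y_2\neq0$, and scale $\vf$ so that $a_2y_2^2=1$. Set $t=a_1y_1^2$ and $\eps=\vf(y)$, so that $a_3y_3^2=\eps-t-1$. The hypothesis gives
$$|\eps|<\max(1,|t|)\qquad\text{on }\mc V(F).$$
It suffices to find $X_1,X_2,X_3\in F$ with $X_2\neq0$ at which
$$\Phi(X_1,X_2,X_3)=tX_1^2+X_2^2-(t+1-\eps)X_3^2$$
vanishes, since this expression equals $\vf(X_1y_1,X_2y_2,X_3y_3)$.

Suppose that $t$ is algebraic over $K$. Then $|\eps|$ is bounded on $\mc V(F)$ by an element of $\Gamma$. So $\eps$ is algebraic too, because a transcendental element takes any prescribed value in $|K^\times|$ at a suitable Gauss extension. In the henselian field $K(t,\eps)$, one of $1-\eps$ and $1-\eps/t$ is then a nonzero square $\mu^2$, and $(1,\mu,1)$ or $(\mu,1,1)$ is a zero of $\Phi$. From now on let $t$ be transcendental.

\emph{A finite system of equations.} Let $X^m+P_1X^{m-1}+\dots+P_m$ be the minimal polynomial of $\eps$ over $K(t)$. The bound on $\eps$ holds for all extensions of $v$, hence also for the conjugates of $\eps$. Therefore $|P_j|<\max(1,|t|)^j$ on $\mc V(K(t))$. The valuation ring of any place of $K(t)/K$ contains that of a member of $\mc V(K(t))$. So, if $P_j\neq0$, then $1/P_j$ and $t^j/P_j$ have no common zero on the projective line. This means that $P_j$ is a polynomial of degree at most $j$. The Gauss extension shows that its coefficients lie in $\mfm_v$. By extracting cube roots repeatedly, we find a nonzero $\pi\in\mfm_v$ with $P_j\in\pi^j\mc O_v[t]$ for all $j$.

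Set $\eta=\eps/\pi$. Let $R_j$ be the module of polynomials in $\mc O_v[t]$ of degree at most $j$, and let
$$S_j=\bigoplus_{i=0}^{m-1}\eta^iR_{j-i}\subseteq F.$$
These are free $\mc O_v$-modules of finite rank. By the choice of $\pi$, the module $S_j$ contains all monomials in $t$ and $\eta$ of degree at most $j$. Hence $\Phi$ induces, for each $d$, a polynomial map $S_d^3\to S_{2d+1}$ over $\mc O_v$.

\emph{A smooth solution modulo $\mfm_v$.} Choose an odd integer $k\geq m$, let $d=2k+1$, and put
$$x_1=1-t^d-2t^k,\qquad x_2=t^d-1-2t^{k+1},\qquad x_3=t^d+1.$$
One checks that $tx_1^2+x_2^2=(t+1)x_3^2$. So $\Phi(x_1,x_2,x_3)=\pi\eta x_3^2\in\mfm_vS_{2d+1}$. Modulo $\mfm_v$, the differential of $\Phi$ at this point is
$$(h_1,h_2,h_3)\mapsto2(g_1h_1+g_2h_2-g_3h_3),$$
where $g_1=tx_1$, $g_2=x_2$ and $g_3=(t+1)x_3$. To see that it is surjective, we treat each power $\eta^i$ separately. As $d-i\geq k$ for $i<m$, it is enough to show that
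$$g_1R_j+g_2R_j+g_3R_j=R_{j+d+1}\qquad\text{for }j\geq k.$$
We have
\begin{align*}
g_3+g_1-g_2&=2(t+1),\\
g_1+tg_2&=-2(t+1)t^{k+1},\\
g_3-g_1+g_2&=2(t+1)t^d.
\end{align*}
Hence the sum on the left contains $(t+1)t^i$ for all $i$ in the intervals $[0,j]$, $[k+1,k+j]$ and $[d,d+j]$, which together cover $[0,d+j]$. It also contains $g_2$, and $g_2(-1)=-4$ is a unit. This proves the equality.

By Hensel's Lemma, $\Phi$ has a zero $(X_1,X_2,X_3)\in S_d^3$ congruent to $(x_1,x_2,x_3)$ modulo $\mfm_vS_d^3$. In particular $X_2\neq0$.
\end{proof}

To pass to a ternary subform, we use a form of Noether normalisation.

\begin{lem}\label{L:noether}
Assume that $Kv$ is infinite. For $g_1,\dots,g_n\in F$, there exist $\mc O_v$-linear combinations $t_1,t_2$ of $g_1,\dots,g_n$ with $\max(|t_1|,|t_2|)=\max_i|g_i|$ on $\mc V(F)$.
\end{lem}
\begin{proof}
By induction it suffices to treat $n=3$. As $F/K$ has transcendence degree $1$, we have $P(g_1,g_2,g_3)=0$ for a homogeneous polynomial $P$ over $\mc O_v$ which is nonzero modulo $\mfm_v$. Choose $c_1,c_2\in\mc O_v$ with $P(c_1,c_2,1)\in\mc O_v^\times$, and set $t_i=g_i-c_ig_3$. The relation $P(t_1+c_1g_3,t_2+c_2g_3,g_3)=0$ is homogeneous in $t_1,t_2,g_3$, and the pure power of $g_3$ has a unit as its coefficient. Hence $|g_3|\leq\max(|t_1|,|t_2|)$ on $\mc V(F)$, and the claim follows.
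\end{proof}

\begin{thm}\label{T:LGP}
Let $\vf$ be a regular quadratic form over $F$ with $\dim(\vf)\geq3$ which is $w$-isotropic for all $w\in\mc V(F)$. Then $\vf$ is isotropic.
\end{thm}
\begin{proof}
Suppose that $\vf$ is anisotropic. Inside an algebraic closure of $F$, choose a maximal algebraic extension $K'/K$ such that $\vf$ stays anisotropic over $FK'$. The hypotheses carry over to $FK'/K'$, so we may assume that $K'=K$. A polynomial of odd degree over $K$ has an irreducible factor of odd degree over $F$. By Springer's Theorem and maximality, it therefore has a root in $K$. In particular, every element of $K$ is a cube. Moreover $Kv$ is infinite, as it admits no irreducible cubic polynomial.

We may assume that $\vf=\la a_1,\dots,a_n\ra$ with $a_1=1$. Take $y$ as in Corollary \ref{C:large}, and apply Lemma \ref{L:noether} to the elements $a_iy_i^2$. For $j=1,2$ we obtain $t_j=\sum_ic_{ij}a_iy_i^2$ with $c_{ij}\in\mc O_v$. The vector $z_j=(c_{1j}y_1,\dots,c_{nj}y_n)$ satisfies $b(y,z_j)=t_j$ and $\|z_j\|\leq\|y\|$. Let $\psi$ be the restriction of $\vf$ to a $3$-dimensional subspace containing $y$, $z_1$ and $z_2$.

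Given $w\in\mc V(F)$, choose $j$ with $|t_j|=\|y\|^2$. The vector $z_j-t_jy$ is orthogonal to $y$, and
$$\vf(z_j-t_jy)=-t_j^2(1-f)\qquad\text{with }f=\vf(z_j)/t_j^2.$$
Since $|f|\leq\|y\|^{-2}<1$, the form $\psi$ is $w$-isotropic.

Thus Corollary \ref{C:large} applies to a diagonalization $\la1,a_2',a_3'\ra$ of $\psi$. The vector it provides satisfies the hypothesis of Proposition \ref{P:conic}. So $\psi$ is isotropic, a contradiction.
\end{proof}

\begin{rem}
The principle in \cite{Meh19} applies to many other homogeneous varieties and allows residue characteristic $2$. The argument above is limited to quadratic forms and uses that $2\in\mc O_v^\times$, which is all that Theorem \ref{I:main} requires.
\end{rem}

\section{The strong $u$-invariant of a henselian valued field}\label{S:main}

We return to additive notation and to valuations of arbitrary rank. The following lemma is a variant of \cite[Lemma 2.3]{BDM25}.

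\begin{lem}\label{L:subfield}
Let $(K,v)$ be a henselian valued field and $K_0$ a finitely generated subfield. There is a field $K_0\subseteq K_1\subseteq K$ such that $v|_{K_1}$ is henselian of finite rank, $[vK_1:2vK_1]\leq[vK:2vK]$ and $\su(K_1v)\leq\su(Kv)$.
\end{lem}
\begin{proof}
Lift a transcendence basis of $Kv/K_0v$ to a set $B\subseteq\mc O_v$, and let $K_1$ be the relative algebraic closure of $K_0(B)$ in $K$. Then $v|_{K_1}$ is henselian. On $K_0(B)$, the valuation is a Gauss extension of $v|_{K_0}$. So $vK_1/vK_0$ is torsion, and $vK_1$ has the same rank as $vK_0$, which is finite by \cite[Theorem 3.4.3]{EP05}.

The extension $Kv/K_1v$ is algebraic. By Hensel's Lemma, any element of $Kv$ separable over $K_1v$ lifts to an element of $K$ algebraic over $K_1$, hence lying in $K_1$. So $Kv/K_1v$ is purely inseparable, and $\su(K_1v)\leq\su(Kv)$ by Lemma \ref{L:alg}.

Finally, let $a\in K_1^\times$ with $v(a)\in2vK$, say $a=x^2\eps$ with $x\in K^\times$ and $\eps\in\mc O_v^\times$. For some odd $m$, the residue of $\eps^m$ is that of an element $\eps_1\in K_1\cap\mc O_v^\times$. Then $a^m/\eps_1$ is a square in $K$, hence in $K_1$, whereby $v(a)\in2vK_1$. Thus $vK_1/2vK_1$ embeds into $vK/2vK$.
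\end{proof}

\begin{thm}\label{T:main}
Let $(K,v)$ be a henselian valued field with $\car(Kv)\neq2$. Then $\su(K)=[vK:2vK]\cdot\su(Kv)$. If $u(E)=u$ for all function fields in one variable $E/Kv$, then $u(F)=[vK:2vK]\cdot u$ for all function fields in one variable $F/K$.
\end{thm}
\begin{proof}
We first show that $\su(K)\leq[vK:2vK]\cdot\su(Kv)$. If $v$ has rank $1$, this follows from Corollary \ref{C:local} and Theorem \ref{T:LGP}; forms of dimension at most $2$ need no attention, as $\su(Kv)\geq1$.

For finite rank we use induction, the case of rank $0$ being trivial. Let $\Delta$ be the largest proper convex subgroup of $vK$. Then $v$ is composed of a valuation $v_1$ on $K$ of rank $1$, with value group $vK/\Delta$, and a valuation on $Kv_1$ of smaller rank than $v$, with value group $\Delta$ and residue field $Kv$. Both are henselian \cite[Cor.~4.1.4]{EP05}. Hence
$$\su(K)\leq[v_1K:2v_1K]\cdot[\Delta:2\Delta]\cdot\su(Kv)=[vK:2vK]\cdot\su(Kv),$$
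where the equality holds because $vK/\Delta$ is torsion-free.

Now let $v$ be arbitrary, and let $\vf$ be an anisotropic torsion form over a function field in one variable $F/K$. Fix $t\in F$ transcendental over $K$. The form $\vf$ is defined and torsion over a finitely generated subfield $F_0\subseteq F$ containing $t$. Choose a finitely generated subfield $K_0\subseteq K$ such that the generators of $F_0$ are algebraic over $K_0(t)$, and take $K_1$ as in Lemma \ref{L:subfield}. Then $K_1F_0/K_1$ is a function field in one variable, and $\vf$ is anisotropic and torsion over $K_1F_0$. By the case of finite rank,
$$\dim(\vf)\leq2\su(K_1)\leq2[vK:2vK]\cdot\su(Kv).$$
This completes the proof of the upper bound.

For the lower bound, let $E/Kv$ be a function field in one variable. It is obtained from $Kv(X)$ by finitely many simple algebraic extensions. Start with the Gauss extension of $v$ to $K(X)$, and at each step adjoin a root of a monic lift of the minimal polynomial and extend the valuation. By the fundamental inequality, this yields a finite extension $F/K(X)$ with a valuation $w$ such that $Fw\simeq E$. If $E$ is nonreal, then $-c\in1+\mfm_w$ for some sum of squares $c\in F$. In this case we replace $F$ by the nonreal field $F(\sqrt{-c})$, which lies in the henselization of $F$ and so has the same residue field. If $E$ is real, then $u(E)$ is not odd. In both cases $wF/vK$ is finite, so Lemma \ref{L:groups} and Proposition \ref{P:local}~$(b)$ give $u(F)\geq[vK:2vK]\cdot u(E)$ whenever $u(E)\neq0$. Hence $\su(K)\geq[vK:2vK]\cdot\su(Kv)$.

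Finally, assume that $u(E)=u$ for all function fields in one variable $E/Kv$, so that $u=2\su(Kv)\geq2$. Let $F/K$ be a function field in one variable. By the first part, $u(F)\leq[vK:2vK]\cdot u$. Write $F$ as a finite extension of $K(X)$, and let $w$ extend the Gauss valuation to $F$. Then $u(Fw)=u$, and $[wF:2wF]=[vK:2vK]$ by Lemma \ref{L:groups}. If $u$ is odd, then $Kv(X)$ is nonreal. In that case $Kv$ is nonreal, so is $K$ by Hensel's Lemma, and hence so is $F$. Therefore Proposition \ref{P:local}~$(b)$ applies and gives $u(F)\geq[vK:2vK]\cdot u$.
\end{proof}

\begin{ex}
Function fields in one variable over a finite field of odd characteristic have $u$-invariant $4$. So the above contains an elementary proof of the theorem from \cite{PS10} that $u(F)=8$ for every function field in one variable $F/\mathbb Q_p$ with $p$ odd.
\end{ex}

\end{document}
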